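\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Stable periodic patterns in scalar strain-gradient models,\\
arrest of coarsening, and the limits of the modulational dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

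\begin{document}

\begin{abstract}
By results of Oh--Zumbrun and Pogan--Scheel--Zumbrun, periodic solutions of scalar viscoelasticity with strain-gradient effects are always modulationally unstable in one space dimension. The latter authors asked whether multiply periodic solutions can be stable. We show that they can, in every dimension $d\ge2$, already for scalar deformations and the standard strain-gradient term. The stored energy may be taken arbitrarily close in $C^\infty$ to the quartic $\frac14\sum(1-p_i^2)^2$. For $d=2,3$ the patterns are nonlinearly stable, with constants independent of the size of the system. For $d=2$ the same functional governs epitaxial growth with slope selection. There the result says that an arbitrarily small change of the slope energy can arrest coarsening. The proof rests on an exact cell-by-cell splitting of the second variation, and on a Runge approximation argument that turns the attraction between neighboring walls into repulsion.
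\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In this paper, we ask whether the energy
\begin{equation}\label{E}
\E(y)=\int \Big(\frac12|D^2y|^2+W(\nabla y)\Big)\,dx,\qquad y:\R^d\to\R^n,
\end{equation}
with $W$ smooth and nonconvex, can support stable spatially periodic patterns. It is the potential energy for viscoelasticity with strain-gradient effects,
\begin{equation}\label{visco}
y_{tt}-\nu\Delta y_t=\dv DW(\nabla y)-\Delta^2y,
\end{equation}
where $d=2$, $n=1$ corresponds to anti-plane shear. For the same $d$ and $n$, its gradient flow
\begin{equation}\label{mbe}
y_t=\dv DW(\nabla y)-\Delta^2y
\end{equation}
is the standard model of epitaxial growth with slope selection \cite{Si,MG,LL}. We have two aims: (i) to answer the question of Pogan, Scheel, and Zumbrun \cite[Sections 1.1 and 5.1.1]{PSZ} whether \eqref{visco} has stable multiply periodic solutions, and (ii) to decide whether the instability of scalar patterns, the usual explanation for coarsening, persists in more than one space dimension.

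For $d=n=1$ the picture is complete. Oh and Zumbrun \cite{OZ} discovered that a periodic equilibrium of \eqref{visco} cannot be both co-periodically and sideband stable. Howard \cite{Ho} proved the same for the Cahn--Hilliard equation, which is \eqref{mbe} written for $y_x$. In \cite{PSZ}, this modulational dichotomy was traced to Sturm--Liouville theory and freed of an auxiliary hypothesis: periodic patterns are unstable for every $W$.

Sturm--Liouville theory says little about systems, as the Eckhaus-stable rolls of the Ginzburg--Landau energy show. For scalar problems, however, one might expect the obstruction to survive in every dimension. It does survive for the scalar Cahn--Hilliard equation \cite[Sections 5.2 and 5.5]{PSZ}. The room for stability noted in \cite[Section 5.1.1]{PSZ} comes from the gap between convexity and rank-one convexity, and this gap closes when $n=1$. Simulations of \eqref{mbe} show arrays of pyramids that coarsen \cite{Si,MG}. Periodic arrays have been studied by formal phase-diffusion methods \cite{BMP}, and upper bounds on the coarsening rate are known \cite{KY,LL}. We know of no earlier proof that a nonconstant scalar periodic pattern is stable, for any $W$.

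Here, we show that the dichotomy is confined to one dimension. Let
\begin{equation}\label{W0}
W_0(p)=\sum_{i=1}^d w(p_i),\qquad w(s)=\tfrac14(1-s^2)^2 .
\end{equation}
Our main result, Theorem \ref{main}, is the following. {\it For every $d\ge2$, every $C^\infty$-neighborhood of $W_0$ contains an energy $W$, with the same wells and the same cubic symmetry, for which the scalar problem has a $d$-fold periodic equilibrium that is stable to co-periodic, sideband, and all other Floquet perturbations.} For $d=2$ the equilibrium is a square lattice of pyramids.

For $d=2,3$ these patterns are nonlinearly stable on every multiple of the period cell, up to a modulation of the phase, and the size of the admissible perturbations does not depend on the multiple (Theorem \ref{nonlin}). Stability persists under all $C^3$-small changes of $W$. As a consequence we obtain polynomial examples, and stable $d$-fold periodic equilibria of the full system $n=d$ with a frame-indifferent stored energy (Corollary \ref{cor}).

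The mechanism is as follows. In one dimension a periodic equilibrium $h$ has a zero mode $h'$. At a turning point of $h'$ this mode can be joined to a constant, at no cost in the second variation. The result has a corner in its derivative, and smoothing the corner makes the second variation negative. This is the attraction between neighboring walls. In higher dimensions the junction must be made along a hypersurface. If $\partial_1h$ is not constant there, then the two pieces do not fit, and the misfit costs elastic energy. It competes with the traction that the zero mode exerts across the hypersurface. We show that $W$ can be perturbed so that the misfit dominates on every such surface at once.

Several ingredients are borrowed. Splitting a perturbation into wall translations and a coercive remainder goes back to Carr and Pego \cite{CP}, and Runge approximation by duality to Lax \cite{La}. The idea that elastic fields can stabilize periodic domains is familiar in surface physics \cite{AVMJ}, where the field is carried by a substrate. Stability up to a phase modulation follows \cite{JNRZ}; for variational arguments of this kind in one dimension, see \cite{BGR,BR}. What we regard as new is the splitting identity of Lemma \ref{split}, and the construction that controls the sign of its boundary terms.

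\subsection{Discussion and open problems}
Our perturbations of $W_0$ are designed for the purpose. We do not claim stability for a typical perturbation, and the underlying pattern is unstable for $W_0$ itself. The isotropic energy $(1-|p|^2)^2$ remains open, since our construction starts from a separable energy. We also prove no rates of decay on the whole space. It would be interesting to obtain these along the lines of \cite{RW}, which treats two-dimensional periodic waves of parabolic systems under a spectral stability assumption.

\section{Preliminaries: strict stability and Floquet spectrum}\label{s:prelim}

In this section and the next, $n\geq1$ is arbitrary, and $h=(h^1,\dots,h^n)$ is a smooth solution of $\Delta^2h=\dv DW(\nabla h)$ that is $2L$-periodic in each variable, with $L\ge4$. We work on the tori $\T_N=\R^d/(2NL\Z)^d$. {\it No constant depends on $N$.} The second variation of $\E$ at $h$ is
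\[
Q(\phi)=\int_{\T_N}\big(|D^2\phi|^2+D^2W(\nabla h)[\nabla\phi,\nabla\phi]\big)\,dx .
\]

Set $I=(-L/2,L/2)$, and divide $\T_N$ into the cells $K_m=mL+I^d$, $m\in\Z^d/(2N\Z)^d$. Fix $\zeta\in C_c^\infty((-L,L)^d)$ with $\zeta\ge0$, $\zeta=1$ on the unit ball, and $\sum_{m\in\Z^d}\zeta(x-mL)=1$. Given vectors $a_m\in\R^d$ and $\psi\in H^2(\T_N)$, put
\[
\hat a(x)=\sum_m\zeta(x-mL)a_m,\qquad
\tn{(a,\psi)}^2=\sum_{m,i}|a_{m+e_i}-a_m|^2+\|\nabla\psi\|_{H^1}^2 .
\]
Then $\hat a=a_m$ on the unit ball about $mL$, and $\|\nabla\hat a\|_{C^1}+\|\nabla\hat a\|_{H^1}\le C\tn{(a,\psi)}$.

\begin{definition}\label{strict}
The equilibrium $h$ is {\it strictly stable} if there is $c>0$ such that, for every $N$, each $\phi\in H^2(\T_N)$ has a decomposition $\phi=\hat a\cdot\nabla h+\psi$ with $Q(\phi)\ge c\tn{(a,\psi)}^2$.
\end{definition}

Fix an even function $\theta\ge0$ of integral one, smooth and supported in the unit ball, and assume
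\begin{equation}\label{H1}\tag{H1}
\text{the matrices } M_m=\int\theta(x-mL)D^2h^1(x)\,dx \text{ are invertible.}
\end{equation}
We call $(a,\psi)$ {\it normalized} if $\int\theta(x-mL)\nabla\psi^1\,dx=0$ for all $m$.

\begin{lemma}\label{normal}
Assuming \eqref{H1}, each $\phi$ has exactly one normalized decomposition. If $h$ is strictly stable, then $Q(\hat a\cdot\nabla h+\psi)\ge c\tn{(a,\psi)}^2$ for all normalized pairs.
\end{lemma}

\begin{proof}
Normalization means $M_ma_m=\int\theta(x-mL)\nabla\phi^1$, which determines $a$. If $(b,\tilde\psi)$ is any other decomposition, then $|a_m-b_m|\le C\|\nabla\tilde\psi\|_{L^2(K_m)}$ and $\psi-\tilde\psi=(\hat b-\hat a)\cdot\nabla h$. Hence $\tn{(a,\psi)}\le C\tn{(b,\tilde\psi)}$.
\end{proof}

Strict stability contains modulational stability in the sense of \cite{OZ,PSZ}.

\begin{proposition}\label{floquet}
Assume \eqref{H1} and strict stability. If $\phi(x+2Le_i)=e^{2\mathrm iL\xi_i}\phi(x)$ with $|\xi_i|\le\pi/2L$, then $Q(\phi)\ge c|\xi|^2\|\phi\|_{L^2}^2$ on a period cell. For $\xi=0$, the kernel of $Q$ is spanned by the constants and the $\partial_ih$. The linearizations of \eqref{mbe}, and of \eqref{visco} with $\nu>0$, have all Floquet eigenvalues in $\operatorname{Re}\lambda<0$, except for $\lambda=0$ at $\xi=0$.
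\end{proposition}

\begin{proof}
By continuity in $\xi$, we may assume that $\phi$ is defined on some $\T_N$. The normalized decomposition is linear and commutes with translation by periods, so $a$ and $\psi$ satisfy the same Floquet condition as $\phi$. Therefore $|\xi|^2(\sum|a_m|^2+\|\psi\|_{L^2}^2)\le C\tn{(a,\psi)}^2$, and the first two claims follow from Lemma \ref{normal}. An eigenpair satisfies $\lambda\|\phi\|^2+Q(\phi)=0$ or $\lambda^2\|\phi\|^2+\nu\lambda\|\nabla\phi\|^2+Q(\phi)=0$, respectively, which gives the last.
\end{proof}

\section{Time-evolutionary stability}\label{s:time}

When $\tn{(a,\psi)}$ is small, $x\mapsto x-\hat a(x)$ is a diffeomorphism of $\T_N$. We define the modulated state $y=Y(a,\psi)$ by
\[
y(x-\hat a(x))=h(x)+\psi(x).
\]
For nonlinear stability we assume also
\begin{equation}\label{H2}\tag{H2}
d\le3\quad\text{and}\quad |D^3W(p)|\le C(1+|p|).
\end{equation}

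\begin{lemma}\label{taylor}
The function $E(s)=\E(Y(sa,s\psi))$ satisfies $E'(0)=0$ and $E''(0)=Q(\hat a\cdot\nabla h+\psi)$. Assuming \eqref{H2}, if $\tn{(a,\psi)}$ is small, then $|E'''(s)|\le C\tn{(a,\psi)}^3$ for $0\le s\le1$.
\end{lemma}

\begin{proof}
Put $H=h+\psi$ and $G=(\mathrm{Id}-\nabla\hat a)^{-1}$. A change of variables gives
\begin{equation}\label{pull}
\E(Y(a,\psi))=\int_{\T_N}\Big(\tfrac12\big|(D^2H+\nabla H\,G\,D^2\hat a)[G,G]\big|^2+W(\nabla H\,G)\Big)\det(\mathrm{Id}-\nabla\hat a)\,dx .
\end{equation}
For smooth $\psi$, the curve $s\mapsto Y(sa,s\psi)$ is smooth, with velocity $\hat a\cdot\nabla h+\psi$ at $s=0$. Since $h$ is a critical point, the first two formulas hold. They extend to $\psi\in H^2$ by \eqref{pull}.

With $\mu=|\nabla\hat a|+|D^2\hat a|$, the third $s$-derivative of the integrand is bounded by
\[
C\big(\mu^3+\mu|\nabla\psi|^2+\mu|D^2\psi|^2+|\nabla\psi|^3+|\nabla\psi|^4\big).
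\]
The embedding $H^1(\T_N)\subset L^3\cap L^4$ holds uniformly in $N$, and the last claim follows.
\end{proof}

\begin{theorem}\label{nonlin}
Assume \eqref{H1}, \eqref{H2}, and strict stability. There are $\gamma_0,C>0$, independent of $N$, with the following property. If $y\in C([0,T);H^2(\T_N))$ and
\[
\|\nabla(y(0)-h)\|_{H^1}\le\gamma\le\gamma_0,\qquad \E(y(t))\le\E(y(0))+\gamma^2,
\]
then $y(t)=Y(a(t),\psi(t))$ with $\tn{(a(t),\psi(t))}\le C\gamma$ for all $t<T$.

This applies to solutions of \eqref{mbe}, and to solutions of \eqref{visco} with $\nu\ge0$ and $\|y_t(0)\|_{L^2}\le\gamma$ that satisfy the energy inequality. For \eqref{mbe}, and for \eqref{visco} with $\nu>0$, the solution is global and $\nabla y(t)$ converges in $H^1(\T_N)$ to the set of translates of $\nabla h$.
\end{theorem}

\begin{proof}
By Lemmas \ref{normal} and \ref{taylor}, there is $\gamma_1>0$ such that
\begin{equation}\label{well}
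c\tn{(a,\psi)}^2\le\E(Y(a,\psi))-\E(h)\le C\tn{(a,\psi)}^2
\end{equation}
for normalized pairs with $\tn{(a,\psi)}\le\gamma_1$. Given $y$ and $a$, define $\psi$ by $y=Y(a,\psi)$. The pair is normalized exactly when
\begin{equation}\label{vertex}
(\theta*\nabla y^1)(mL-a_m)=(\theta*\nabla h^1)(mL)\quad\text{for all }m.
\end{equation}
At $t=0$, the Implicit Function Theorem solves these uncoupled equations with $|a_m|\le C\|\nabla(y(0)-h)\|_{L^2(K_m)}$. Thus $\tn{(a,\psi)}\le C\gamma$ initially.

The Jacobian of \eqref{vertex} in $a_m$ is $-M_m-\int\theta(x-mL)D^2\psi^1$. It has a bounded inverse while $\tn{(a,\psi)}\le\gamma_1$, after decreasing $\gamma_1$ if necessary. Hence the normalized pair continues, continuously in $t$, as long as this bound holds. By \eqref{well} and the assumption on the energy, it then satisfies $\tn{(a,\psi)}\le C\gamma<\gamma_1/2$. So it continues up to time $T$.

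In the dissipative cases, the linear part generates an analytic semigroup with compact resolvent (see \cite{CT} for \eqref{visco}), and the nonlinearity is subcritical. By the standard theory \cite{He}, the solution is global, $\nabla y(t)$ is precompact in $H^1$, and its limit points are gradients of smooth equilibria. Such an equilibrium is $Y(a,\psi)$ for a small normalized pair, and it satisfies $E'(1)=0$. On the other hand, $E'(1)\ge c\tn{(a,\psi)}^2-C\tn{(a,\psi)}^3$. So $a$ and $\psi$ are constant.
\end{proof}

\begin{proposition}\label{persist}
Assume \eqref{H1} and strict stability. If $\tilde W$ is smooth and sufficiently $C^3$-close to $W$ on a neighborhood of the range of $\nabla h$, then $\tilde W$ has a strictly stable $2L$-periodic equilibrium $\tilde h$, close to $h$ in $C^2$ and satisfying \eqref{H1}.
\end{proposition}

\begin{proof}
Let $Z$ be the kernel described in Proposition \ref{floquet}. The Implicit Function Theorem in $W^{4,q}(\T_1)$, $q>d$, gives $\tilde h$ near $h$ with $\Delta^2\tilde h-\dv D\tilde W(\nabla\tilde h)\in Z$. By translation invariance, this residual is orthogonal to the constants and to the $\partial_i\tilde h$. These span a space close to $Z$, of the same dimension, so the residual vanishes.

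By \eqref{pull}, $E''(0)$ is the integral of a quadratic form in $(\nabla\hat a,D^2\hat a,\nabla\psi,D^2\psi)$. Its coefficients depend continuously on $(W,h)\in C^2\times C^2$. Hence the inequality of Lemma \ref{normal} persists for all normalized pairs, uniformly in $N$. Since \eqref{H1} holds for $\tilde h$, every $\phi$ equals $\hat a\cdot\nabla\tilde h+\psi$ for such a pair.
\end{proof}

\section{Construction of the patterns}\label{s:constr}

In this section and the next, $n=1$ and $d\ge2$. For large $L$, let $P=P_L$ be the odd periodic solution of $P''=w'(P)$ that is positive on $(0,L)$ and vanishes at $L$. It is increasing on $[0,L/2]$, even about $L/2$, and satisfies $P(x+L)=-P(x)$. As $L\to\infty$, it converges locally to $P_\infty=\tanh(\cdot/\sqrt2)$. The first integral of the equation gives the familiar bounds (see \cite{CP}), uniform in $L$,
\begin{equation}\label{tail}
\begin{aligned}
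&1-P(x)\asymp e^{-\sqrt2x},\quad |P^{(j)}(x)|\le C_je^{-\sqrt2x} &&(0\le x\le L/2,\ j\ge1),\\
&P'(x)\ge ce^{-\sqrt2x} &&(0\le x\le L/4).
\end{aligned}
\end{equation}
Define $h^0$ by $u^0:=\nabla h^0=(P(x_1),\dots,P(x_d))$. It is a $2L$-periodic equilibrium for $W_0$, with walls on the hyperplanes $x_i\in L\Z$. Each cell $K_m$ is centered at a point where $d$ walls cross, and its faces lie midway between walls.

\begin{theorem}\label{main}
Let $d\ge2$ and $k\ge d+2$. For every sufficiently large $L$ there is $V\in C_c^\infty(\R^d)$, invariant under the symmetries of the cube, with $\|V\|_{C^k}\le e^{-L/4}$, such that $W=W_0+V$ has the following properties.
\begin{enumerate}
\item[(i)] $W\ge0$, and $W$ vanishes exactly on $\{-1,1\}^d$.
\item[(ii)] There is a $2L$-periodic equilibrium $h$ with $\|\nabla h-\nabla h^0\|_{C^2}\le e^{-L/4}$.
\item[(iii)] This equilibrium is strictly stable and satisfies \eqref{H1}.
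\end{enumerate}
In particular, $h$ is modulationally stable. For $d=2,3$ it is nonlinearly stable in the sense of Theorem \ref{nonlin}.
\end{theorem}

We prove (i) and (ii) here, and (iii) in Section \ref{s:stab}. Both parts use the spectral gap of a single wall. Let $q(s)=\int_I\big(s'^2+w''(P)s^2\big)\,dx$.

\begin{lemma}\label{gap}
There is $c>0$ such that, for large $L$, $q(s)\ge c\|s\|_{H^1(I)}^2$ whenever $\int_IsP'=0$.
\end{lemma}

\begin{proof}
Otherwise there are $L\to\infty$ and $s_L\perp P'$ with $\|s_L\|_{H^1}=1$ and $\limsup q(s_L)\le0$. A subsequence converges weakly in $H^1_{\rm loc}$ to some $s\in H^1(\R)$. By \eqref{tail}, $s\perp P_\infty'$, and
\[
\int_\R(w''(P_\infty)-2)s^2=\lim\int_I(w''(P)-2)s_L^2\le-1 .
\]
So $s\ne0$, and $\int_\R(s'^2+w''(P_\infty)s^2)\le0$ by lower semicontinuity. This is impossible, because $P_\infty'>0$ is the simple ground state, with eigenvalue zero.
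\end{proof}

\subsection{A macroscopic field with prescribed traces}
Let $\Omega=(0,\frac12)^2$. For $\sigma\in C_c^\infty(\Omega)$, let $\Phi$ solve
\[
-2\Delta\Phi=\sigma\ \text{ in }\Omega,\qquad \Phi=0\ \text{ on }X_1=\tfrac12,\qquad \partial_\bn\Phi=0\ \text{ on the other three sides}.
\]
Reflect $\Phi$ oddly across the first side and evenly across the others, to obtain a smooth periodic function on $\R^2$. The trace $\partial_1\Phi(\frac12,\cdot)$ will be the misfit, and
\[
\rho_*(s):=\partial_1\Phi(s,\tfrac12)
\]
will be the traction. Note that $\rho_*$ is odd. Fix, once and for all, a nonzero $\varphi\in C_c^\infty(0,\frac12)$ with $\int\varphi=0$.

\begin{lemma}\label{runge}
For every nonempty open $\omega\Subset\Omega$ and every $\kappa>0$, there is $\sigma\in C_c^\infty(\omega)$ with
\begin{equation}\label{design}
\int_0^{1/2}\partial_1\Phi(\tfrac12,s)\varphi(s)\,ds=1,\qquad \rho_*(\tfrac12)=0,\qquad \|\rho_*\|_{H^1(0,1/2)}\le\kappa .
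\end{equation}
\end{lemma}

\begin{proof}
Call the integral $\ell(\sigma)$. If the claim fails, then $|\ell(\sigma)|\le\kappa^{-1}\|\rho_*\|_{H^1}$ whenever $\rho_*(\frac12)=0$. By the Hahn--Banach Theorem, $\ell(\sigma)=\beta(\rho_*)$ for such $\sigma$, where $\beta$ is a bounded functional on $H^1(0,\frac12)$. After adding to $\beta$ a multiple of evaluation at $\frac12$, this holds for all $\sigma\in C_c^\infty(\omega)$. In terms of the Green function $\Gamma(X,X')$ of the boundary value problem,
\[
\int_0^{1/2}\varphi(s)\,\partial_{X_1}\Gamma\big((\tfrac12,s),X'\big)\,ds=\beta\Big(\partial_{X_1}\Gamma\big((\cdot,\tfrac12),X'\big)\Big)\qquad\text{for }X'\in\omega .
\]
Both sides are harmonic in $X'\in\Omega$, so they agree throughout $\Omega$. Now let $X'\to(\frac12,s)$, where $0<s<\frac12$ and $\varphi(s)\neq0$. The left side is a Poisson integral, and tends to a nonzero multiple of $\varphi(s)$. The right side tends to zero: by the method of images, $\Gamma$ is smooth off the diagonal up to the boundary, and it vanishes for $X_1'=\frac12$. This is a contradiction.
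\end{proof}

\subsection{The perturbed energy}
The constant $\kappa$ will be chosen in Section \ref{s:stab}, depending only on $d$ and $\varphi$. Set
\[
\delta=\frac1{40k},\qquad \omega=(3\delta,4\delta)\times(\delta,2\delta),\qquad \eps=e^{-L/2},
\]
and fix $\sigma$ as in Lemma \ref{runge}. Constants $C$ may now depend on $k$ and $\sigma$, but not on $L$.

On $\bar\Omega$ put $B(X)=\int_0^{X_1}\sigma(t,X_2)\,dt$. Extend $B$ smoothly to $\R^2$, oddly across $X_1=0$ and evenly across the other three sides. Then $2\Delta\Phi+\partial_1B=0$ on $\R^2$, and $B(\cdot,\frac12)=0$. For $X\in\R^d$ and $i\neq j$, define
\[
U=\sum_{i\ne j}\Phi(X_i,X_j),\qquad \mathbf B=\sum_{i\ne j}B(X_i,X_j)e_i,\qquad
S^{ij}=2\nabla\big[\Phi(X_i,X_j)\big]+B(X_i,X_j)e_i .
\]
Each $S^{ij}$ is divergence free, and $\sum S^{ij}=2\nabla U+\mathbf B$.

The function $B(x/L)$ has the symmetries needed to be a function of the slope. We define $\tilde B$, odd in $p_1$ and even in $p_2$, by
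\[
\tilde B(P(x_1),P(x_2))=B(x_1/L,x_2/L).
\]
For $p_1,p_2\ge0$, it vanishes unless $p_1>P(3\delta L)$ and $P(\delta L)<p_2<P(2\delta L)$, and it is independent of $p_1$ for $p_1\ge P(4\delta L)$. So it extends to a smooth function on $\R^2$ with these properties. Take a fixed cutoff $\eta$, symmetric under the group of the cube and equal to one on $[-2,2]^d$, and set
\[
V(p)=\eps\,\eta(p)\sum_{i\ne j}V_*(p_i,p_j),\qquad V_*(p_1,p_2)=\int_0^{p_1}\tilde B(t,p_2)\,dt .
\]

\begin{lemma}\label{pot}
For large $L$, $\|V\|_{C^k}\le e^{-L/4}$, part {\rm(i)} of Theorem \ref{main} holds, and
\begin{equation}\label{force}
\big\|\eps^{-1}DV(u^0)-\mathbf B(\cdot/L)\big\|_{C^d}\le Ce^{-\sqrt2\delta L}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{tail}, all derivatives of $1/P'$ are $O(e^{\sqrt2x})$ on $[0,L/4]$. So the $j$th derivative of the inverse of $P$ is $O(e^{j\sqrt2x})$ at $P(x)$. Hence $\|V\|_{C^k}\le C\eps e^{4\sqrt2k\delta L}\le e^{-L/4}$. On the support of $V$ some $|p_j|$ is at most $P(2\delta L)$, so that $W_0\ge ce^{-4\sqrt2\delta L}$ there, while $|V|\le C\eps$. This gives (i).

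The terms $\partial_1V_*$ contribute exactly $\mathbf B(x/L)$ to $\eps^{-1}DV(u^0)$. For the others, on $[0,L/2]^2$,
\[
\partial_2V_*(P(x_1),P(x_2))=\frac1{LP'(x_2)}\int_0^{x_1}\partial_2B(t/L,x_2/L)\,P'(t)\,dt .
\]
The integrand is supported where $t\ge3\delta L$ and $x_2\le2\delta L$. So this expression and its derivatives are $O(e^{2\sqrt2\delta L}e^{-3\sqrt2\delta L})$.
\end{proof}

\subsection{The perturbed pattern}
For $u=\nabla h$, define the total stress
\[
\Sigma=-\Delta u+DW(u).
\]
The equilibrium equation is $\dv\Sigma=0$. Let $\mathcal X$ be the class of mean-zero functions on $\T_1$ that are invariant under the symmetries of the cube. Such functions are even across every wall.

\begin{proposition}\label{exist}
For large $L$ there is a smooth equilibrium $h=h^0+\eps\chi$, with $\chi\in\mathcal X$, such that
\begin{equation}\label{approx}
\big\|\nabla\chi-(\nabla U)(\cdot/L)\big\|_{H^{d+2}(\T_1)}+\Big\|\eps^{-1}\Sigma-\sum_{i\ne j}S^{ij}(\cdot/L)\Big\|_{H^d(\T_1)}\le CL^{(d-3)/2}.
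\end{equation}
\end{proposition}

\begin{proof}
Let $A_0=-\Delta+D^2W_0(u^0)$, acting on vector fields. If $\chi\in\mathcal X$, then $\partial_i\chi$ is odd in $x_i$ about the center of each cell, and so is orthogonal to $P'(x_i)$. Lemma \ref{gap} gives $\langle A_0\nabla\chi,\nabla\chi\rangle\ge c\|\nabla\chi\|_{H^1}^2$. Hence, for vector fields $g$ with $\dv g\in\mathcal X$, the equation $\dv(A_0\nabla\chi+g)=0$ has a unique solution in $\mathcal X$. By elliptic regularity, uniformly in $L$,
\begin{equation}\label{ell}
\|\nabla\chi\|_{H^{d+2}}\le C\|g\|_{H^d}.
\end{equation}

Since $-\Delta u^0+DW_0(u^0)=0$, we have $\eps^{-1}\Sigma=A_0\nabla\chi+R(\chi)$, where
\[
R(\chi)=\eps^{-1}\big[DW(u^0+\eps\nabla\chi)-DW_0(u^0)-\eps D^2W_0(u^0)\nabla\chi\big].
\]
The space $H^d(\T_1)$ is an algebra, uniformly in $L$. On the ball $\|\nabla\chi\|_{H^{d+2}}\le L^d$, the map $\nabla\chi\mapsto R(\chi)\in H^d$ therefore has Lipschitz constant at most $C(\|V\|_{C^{d+2}}+\eps L^d)\le Ce^{-L/4}$. By \eqref{force}, $\|R(0)\|_{H^d}\le CL^{d/2}$. The Contraction Mapping Theorem and \eqref{ell} now give a solution of $\dv\Sigma=0$ in this ball. It is smooth, and $\|R(\chi)-\mathbf B(\cdot/L)\|_{H^d}$ is exponentially small in $L$.

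Put $\chi^*=LU(\cdot/L)$ and $g^*=(A_0-2)\nabla\chi^*$. Then
\begin{equation}\label{resid}
\eps^{-1}\Sigma-\sum S^{ij}(\cdot/L)=A_0\nabla(\chi-\chi^*)+g^*+\big(R(\chi)-\mathbf B(\cdot/L)\big),
\end{equation}
and the left side is divergence free. The term $\Delta\nabla\chi^*$ in $g^*$ has $H^d$-norm $O(L^{d/2-2})$. The remaining terms are $(w''(P(x_i))-2)\,\partial_iU(x/L)$. Since $\partial_iU$ vanishes for $X_i\in\Z$, these terms and their derivatives are $O(L^{-1}e^{-\dist(x_i,L\Z)})$. Thus $\|g^*\|_{H^d}\le CL^{(d-3)/2}$, and \eqref{approx} follows from \eqref{ell} and \eqref{resid}.
\end{proof}

Part (ii) of Theorem \ref{main} follows by Sobolev embedding. So does \eqref{H1}, since $M_m$ tends to a diagonal matrix with entries $\pm\int\theta(x)P_\infty'(x_i)\,dx$.

\section{Stability of the patterns}\label{s:stab}

We write $C_0,c_0$ for positive constants depending only on $d$ and $\varphi$. In particular, they do not depend on $\kappa$, $k$, $\sigma$, or $L$. Terms $o(1)$ tend to zero as $L\to\infty$ with the other parameters fixed. For vector fields on a cell $K$, let
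\[
Q_K(r,r')=\int_K\big(\nabla r:\nabla r'+D^2W(u)r\cdot r'\big)\,dx,\qquad Q_K(r)=Q_K(r,r),
\]
so that $Q(\phi)=\sum_KQ_K(\nabla\phi)$.

The pattern is invariant under permutations of coordinates and under reflection in any wall. Translation by $mL$ multiplies $P(x_i)$, $\Phi(X_i,X_j)$, and $B(X_i,X_j)$ by $(-1)^{m_i}$, and these signs play no role below. We therefore give the estimates for the cells $K=K_0$ and $K'=K_{e_1}$ and their common face $\Pi=\{L/2\}\times I^{d-1}$. The trace inequality $\|f\|_{L^2(\Pi)}\le C_0\|f\|_{H^1(K)}$ holds uniformly in $L$.

\subsection{Estimates on one cell}
For a vector field $r\in H^1(K)$, write
\[
r_i=b_i\,P'(x_i)+s_i,
\]
where $b_i$ is independent of $x_i$ and $\int_Is_iP'(x_i)\,dx_i=0$. Thus $b_i$ is the displacement of the $i$th wall. Set
\[
\cN^2=\sum_i\big(\|s_i\|_{H^1(K)}^2+\|\nabla b_i\|_{L^2(I^{d-1})}^2\big).
\]

\begin{lemma}\label{cell}
Suppose that
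\begin{equation}\label{orth}
\int_Kr_iP'(x_i)\,dx=0,\qquad i=1,\dots,d.
\end{equation}
Then the following hold for large $L$.
\begin{enumerate}
\item[(i)] $\|r\|_{H^1(K)}\le C_0L\cN$ and $Q_K(r)\ge c_0\cN^2$.
\item[(ii)] If $t\in L^2(\Pi;\R^d)$, and $t_j$ is odd in $x_j$ for each $j\ge2$, then $|\int_\Pi t\cdot r|\le C_0\|t\|_{L^2(\Pi)}\cN$.
\item[(iii)] If $r$ is a gradient, $j\ge2$, and $\rho\in H^1_0(-\frac12,\frac12)$ is odd, then
\[
\Big|\int_\Pi\rho(x_j/L)\,r_j\Big|\le C_0L^{(d-2)/2}\|\rho'\|_{L^2}\,\cN .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{orth}, $b_i$ has mean zero, so $\|b_i\|_{L^2}\le L\|\nabla b_i\|_{L^2}$. This gives the first bound. Since $P'$ solves the linearized equation and vanishes at $\pm L/2$, Lemma \ref{gap} and \eqref{tail} give
\[
q(bP'+s)=q(s)+2b\,[P''s]_{-L/2}^{L/2}\ge c_0\|s\|_{H^1(I)}^2-C_0e^{-\sqrt2L}b^2\qquad(s\perp P').
\]
For $j\ne i$, orthogonality gives $\|\partial_jr_i\|^2=\|P'\|_{L^2(I)}^2\|\partial_jb_i\|^2+\|\partial_js_i\|^2$. Finally, $|D^2W(u)-D^2W_0(u^0)|\le Ce^{-L/4}$. Together these yield $Q_K(r)\ge(c_0-CL^2e^{-L/4})\cN^2$.

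(ii) The term $b_1P'(x_1)$ vanishes on $\Pi$. For $j\ge2$, the term $b_jP'(x_j)$ is even in $x_j$. Hence $\int_\Pi t\cdot r=\int_\Pi t\cdot s$.

(iii) Let $\tilde\rho(x)=\rho(x_j/L)\max(4x_1/L-1,0)$, so that $\|\nabla\tilde\rho\|_{L^2(K)}\le C_0L^{(d-2)/2}\|\rho'\|_{L^2}$. Since $\partial_1r_j=\partial_jr_1$ and $\rho(\pm\frac12)=0$,
\[
\int_\Pi\rho(x_j/L)\,r_j=\int_K\big(\partial_1\tilde\rho\;r_j-\partial_j\tilde\rho\;r_1\big).
\]
By parity we may replace $r_j$ by $s_j$ on the right. On the support of $\tilde\rho$ we have $x_1\ge L/4$, where $b_1P'(x_1)$ has $L^2$-norm at most $C_0Le^{-\sqrt2L/4}\cN$. The claim follows.
\end{proof}

\subsection{A splitting identity}
The wall interactions that decide stability are exponentially small. They are much smaller than the change in the coefficients of $Q$, so the zero modes must be removed exactly. For $a\in\R^d$, let $z(a)=\sum_ia_i\partial_iu$. Define
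\[
\Sigma^i=\Sigma-\eps\sum_{j\ne l,\ j,l\ne i}S^{jl}(\cdot/L),
\]
which is simply $\Sigma$ when $d=2$. Then $\dv\Sigma^i=0$ and $\partial_i\Sigma^i=\partial_i\Sigma$. On a face with unit normal $\bn$, define the traction of the zero modes by
\[
T^i=\partial_\bn\partial_iu+\bn_i\Sigma^i-(\Sigma^i\cdot\bn)e_i,\qquad T(a)=\sum_ia_iT^i .
\]

Let $R_j$ be the reflection $x_j\mapsto-x_j$, with $j\ge2$. On $\Pi$, both $f=\partial_iu$ and $f=T^i$ satisfy $f(R_jx)=(-1)^{\delta_{ij}}R_jf(x)$. Of two distinct indices, one is at least $2$. Therefore
\begin{equation}\label{parity}
\int_\Pi T^i\cdot\partial_lu=\int_\Pi\partial_iu\cdot\partial_lu=0\qquad(i\ne l).
\end{equation}

\begin{lemma}\label{split}
Let $\phi\in H^2(\T_N)$. Choose any $a_K\in\R^d$ for each cell, and set $r_K=\nabla\phi-z(a_K)$ on $K$. Then
\begin{equation}\label{identity}
Q(\phi)=\sum_KQ_K(r_K)+\sum_\Pi\int_\Pi T(a_K-a_{K'})\cdot(r_K+r_{K'}).
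\end{equation}
The second sum runs over all faces, with $\bn$ pointing from the cell $K$ on one side to the cell $K'$ on the other.
\end{lemma}

\begin{proof}
Differentiating the definition of $\Sigma$ gives $(-\Delta+D^2W(u))\partial_iu=\partial_i\Sigma^i$. If $f$ is a gradient, then
\[
\partial_i\Sigma^i\cdot f=\dv\big[(\Sigma^i\cdot f)e_i-f_i\Sigma^i\big].
\]
Hence $Q_K(z(a),f)=\int_{\partial K}T(a)\cdot f$ for every gradient $f\in H^1(K)$. Since $r_K$ is a gradient,
\[
Q_K(\nabla\phi)=Q_K(r_K)+\int_{\partial K}T(a_K)\cdot(\nabla\phi+r_K).
\]
On the common face of $K$ and $K'$ we have $\nabla\phi+r_K=r_K+r_{K'}+z(a_{K'})$, and similarly with $K$ and $K'$ exchanged. As $T$ is odd in $\bn$, the two cells together contribute the term in \eqref{identity}, plus
\[
\int_\Pi\big(T(a_K)\cdot z(a_{K'})-T(a_{K'})\cdot z(a_K)\big).
\]
This vanishes by \eqref{parity}.
\end{proof}

\subsection{Misfit versus traction}
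We now prove Theorem \ref{main}(iii). Given $\phi\in H^2(\T_N)$, choose $a_K$ so that $r_K$ satisfies \eqref{orth} on each cell. This is possible because the matrix $\int_K\partial_iu_j\,P'(x_j)$ is exponentially close to $L^{d-1}\|P'\|_{L^2(I)}^2\mathrm{Id}$. Let $\cN_K$ be the corresponding quantities. For the face $\Pi$, put
\[
\alpha=a_K-a_{K'},\qquad \cM=\cN_K+\cN_{K'}.
\]
Since $\nabla\phi$ has the same trace from both sides,
\begin{equation}\label{jump}
r_{K'}-r_K=z(\alpha)\quad\text{on }\Pi .
\end{equation}

\smallskip\noindent{\it Tangential displacements.}
For $i\ge2$, the $i$th wall crosses $\Pi$, so $\|\partial_iu\|_{L^2(\Pi)}\ge c_0$. By \eqref{parity}, \eqref{jump}, and Lemma \ref{cell}(i),
\begin{equation}\label{tang}
|\alpha_i|\le C_0L\cM\qquad(i\ge2).
\end{equation}
We have $\partial_1\partial_iu^0=0$, so \eqref{approx} gives $\|T^i\|_{L^2(\Pi)}\le C\eps L^{d/2}$. These components therefore contribute at most $C\eps L^{2+d/2}\cM^2=o(1)\cM^2$ to \eqref{identity}.

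\smallskip\noindent{\it The misfit controls the normal displacement.}
Let $\rho$ be the odd function with $\rho'=\varphi$ on $(0,\frac12)$ and $\rho(0)=0$. It belongs to $H^1_0(-\frac12,\frac12)$ because $\int\varphi=0$. Since $\partial_2\Phi(\cdot,\frac12)=0$, \eqref{approx} gives
\[
u_1=P(L/2)+\eps\sum_{j\ge2}\partial_1\Phi(\tfrac12,x_j/L)+O(\eps L^{(d-3)/2})\quad\text{in }L^2(\Pi).
\]
Test \eqref{jump} against $\rho(x_2/L)e_2$. By parity only $\alpha_1$ contributes, and $\partial_1u_2=\partial_2u_1$. Since $\rho'$ has mean zero, the first condition in \eqref{design} yields
\[
\int_\Pi\rho(x_2/L)\,(r_{K'}-r_K)_2=-\frac{\alpha_1}L\int_\Pi\rho'(x_2/L)\,u_1=-\alpha_1\eps L^{d-2}\big(2+o(1)\big).
\]
By Lemma \ref{cell}(iii), applied in $K$ and in $K'$,
\begin{equation}\label{misfit}
\eps L^{(d-2)/2}|\alpha_1|\le C_0\cM .
\end{equation}

\smallskip\noindent{\it The traction is small.}
On $\Pi$ we have $T^1=\partial_1^2u+\sum_{j\ge2}\Sigma^1_je_j$. To leading order, $\Sigma^1$ is $\eps\sum_{j\ge2}(S^{1j}+S^{j1})(\cdot/L)$. For $X_1=\frac12$, the identities $\Phi(\frac12,\cdot)=0$ and $B(\cdot,\frac12)=0$ show that $S^{1j}$ has no tangential part, while that of $S^{j1}$ is $2\rho_*(X_j)e_j$. Moreover,
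\[
\partial_1^2u=P''(L/2)e_1+\eps\,\partial_1^2\nabla\chi,\qquad |P''(L/2)|\le Ce^{-L/\sqrt2}\le\eps/L .
\]
So \eqref{approx} gives
\[
T^1=2\eps\sum_{j\ge2}\rho_*(x_j/L)e_j+t,\qquad\|t\|_{L^2(\Pi)}\le C\eps L^{(d-3)/2},
\]
where $t_j$ is odd in $x_j$ for $j\ge2$. By \eqref{design}, $\rho_*\in H^1_0(-\frac12,\frac12)$ and $\|\rho_*'\|_{L^2}\le2\kappa$. Parts (iii) and (ii) of Lemma \ref{cell} now give
\begin{equation}\label{traction}
\Big|\int_\Pi T^1\cdot(r_K+r_{K'})\Big|\le\big(C_0\kappa+o(1)\big)\,\eps L^{(d-2)/2}\cM .
\end{equation}

\smallskip\noindent{\it Conclusion.}
By \eqref{misfit} and \eqref{traction}, each face term in \eqref{identity} is at most $(C_0\kappa+o(1))\cM^2$ in absolute value. Each cell has $2d$ faces, so Lemma \ref{cell}(i) gives
\[
Q(\phi)\ge\big(c_0-C_0\kappa-o(1)\big)\sum_K\cN_K^2 .
\]
We choose $\kappa=c_0/4C_0$, and then fix $L$ large. By Lemma \ref{cell}(i), \eqref{tang}, and \eqref{misfit}, there is $c>0$, depending on $L$ but not on $N$, such that
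\[
Q(\phi)\ge c\Big(\sum_K\|r_K\|_{H^1(K)}^2+\sum_\Pi|a_K-a_{K'}|^2\Big).
\]
Finally, set $a_m=a_{K_m}$ and $\psi=\phi-\hat a\cdot\nabla h$. On each cell, $\nabla\psi=r_K+z(a_K-\hat a)-(\nabla\hat a)^Tu$. Both $a_K-\hat a$ and its derivatives are bounded by differences of neighboring values of $a$. Hence $Q(\phi)\ge c\tn{(a,\psi)}^2$, and Theorem \ref{main} is proved. \qed

\begin{remark}
The term $P''(L/2)$ in $T^1$ is the one-dimensional attraction between walls, and it is the only reason that $\eps$ cannot be taken smaller at will. When $d=1$, a face is a single point at which $\partial_1u$ vanishes, and there is no analogue of \eqref{misfit}.
\end{remark}

\section{Discussion}\label{s:disc}

We end with consequences for the questions in the introduction.

\subsection{Other stored energies and the full equations}

\begin{corollary}\label{cor}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] For $n=1$, the smooth energies that have a strictly stable $d$-fold periodic equilibrium contain a $C^3_{\rm loc}$-open set with $W_0$ in its closure. In particular, they include polynomials.
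\item[(ii)] For $n=d$, there are a smooth frame-indifferent energy $\hat W$ on $\{\det F>0\}$ and an equilibrium $y=\bar Fx+v(x)$, with $\det\nabla y>0$, such that $v$ is $d$-fold periodic, depends on all $d$ variables, and is strictly stable for the energy $\hat W(\bar F+\cdot)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{main} and Proposition \ref{persist}.

For (ii), take $W$ and $h$ from Theorem \ref{main}. For a matrix $G$ with rows $G^j$, put
\[
W_\infty(G)=W(G^1)+\tfrac12\sum_{j\ge2}|G^j|^2 .
\]
Then $(h,0,\dots,0)$ is strictly stable for $W_\infty$ and satisfies \eqref{H1}. Let $\bar F=\operatorname{diag}(\Lambda,1,\dots,1)$, and define
\[
\pi_1(F)=|Fe_1|-\Lambda,\qquad \pi_j(F)=\frac{Fe_1\cdot Fe_j}{|Fe_1|}\quad(j\ge2),\qquad
\hat W(F)=W(\pi(F))+\tfrac12\big(|F|^2-|\pi(F)|^2\big).
\]
This energy depends only on $F^TF$. As $\Lambda\to\infty$, $\pi(\bar F+G)\to G^1$ in $C^\infty_{\rm loc}$, and so
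\[
\hat W(\bar F+G)-\tfrac12|\bar F|^2-\bar F:G\to W_\infty(G).
\]
Affine terms affect neither the equilibrium equation nor $Q$. Proposition \ref{persist} gives a strictly stable $v$ near $(h,0,\dots,0)$ for large $\Lambda$, and $\det(\bar F+\nabla v)=\Lambda(1+o(1))>0$.
\end{proof}

\subsection{The dichotomy revisited}
By \cite[Theorem 5.1]{PSZ} and Theorem \ref{main}, the scalar equation \eqref{visco} admits nonconstant modulationally stable periodic patterns, for some $W$, if and only if $d\ge2$. The scalar Cahn--Hilliard equation admits none in any dimension. The two models have the same equilibria when $d=1$, but they separate for $d\ge2$. There the order parameter $\nabla y$ is constrained to be curl free, and the constraint carries long-range forces between walls.

\subsection{Coarsening}
By Theorems \ref{nonlin} and \ref{main}, the epitaxial growth equation \eqref{mbe}, with a slope energy arbitrarily close to $W_0$, has an open set of initial data whose solutions keep the wavelength $2L$ for all time. The radius of this set in the seminorm $\|\nabla\cdot\|_{H^1}$ is independent of the size of the system. Thus upper bounds on coarsening rates such as those of \cite{KY} cannot, in general, be matched by lower bounds, even for generic initial data. Any proof that coarsening occurs for such an equation must use more about $W$ than its wells, its symmetry, and its approximate shape.

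\begin{thebibliography}{AVMJ}

\bibitem[AVMJ]{AVMJ} O.~L. Alerhand, D. Vanderbilt, R.~D. Meade, and J.~D. Joannopoulos, {\it Spontaneous formation of stress domains on crystal surfaces}, Phys. Rev. Lett. 61 (1988), 1973--1976.

\bibitem[BMP]{BMP} S. Biagi, C. Misbah, and P. Politi, {\it Coarsening scenarios in unstable crystal growth}, Phys. Rev. Lett. 109 (2012), 096101.

\bibitem[BGR]{BGR} E. Bukieda, L. Gar\'enaux, and B. de Rijk, {\it Orbital stability of plane waves in the Klein--Gordon equation against localized perturbations}, arXiv:2506.06029.

\bibitem[BR]{BR} E. Bukieda and B. de Rijk, {\it Nonlinear stability of periodic waves in the Korteweg--de Vries equation under localized perturbations}, arXiv:2607.08401.

\bibitem[CP]{CP} J. Carr and R.~L. Pego, {\it Metastable patterns in solutions of $u_t=\epsilon^2u_{xx}-f(u)$}, Comm. Pure Appl. Math. 42 (1989), 523--576.

\bibitem[CT]{CT} S. Chen and R. Triggiani, {\it Proof of extensions of two conjectures on structural damping for elastic systems}, Pacific J. Math. 136 (1989), 15--55.

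\bibitem[He]{He} D. Henry, {\it Geometric theory of semilinear parabolic equations}, Lecture Notes in Mathematics 840, Springer, 1981.

\bibitem[Ho]{Ho} P. Howard, {\it Spectral analysis for periodic solutions of the Cahn--Hilliard equation on $\R$}, NoDEA 18 (2011), 1--26.

\bibitem[JNRZ]{JNRZ} M.~A. Johnson, P. Noble, L.~M. Rodrigues, and K. Zumbrun, {\it Behavior of periodic solutions of viscous conservation laws under localized and nonlocalized perturbations}, Invent. Math. 197 (2014), 115--213.

\bibitem[KY]{KY} R.~V. Kohn and X. Yan, {\it Upper bounds on the coarsening rate for an epitaxial growth model}, Comm. Pure Appl. Math. 56 (2003), 1549--1564.

\bibitem[La]{La} P.~D. Lax, {\it A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. 9 (1956), 747--766.

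\bibitem[LL]{LL} B. Li and J.-G. Liu, {\it Thin film epitaxy with or without slope selection}, European J. Appl. Math. 14 (2003), 713--743.

\bibitem[MG]{MG} D. Moldovan and L. Golubovi\'c, {\it Interfacial coarsening dynamics in epitaxial growth with slope selection}, Phys. Rev. E 61 (2000), 6190--6214.

\bibitem[OZ]{OZ} M. Oh and K. Zumbrun, {\it Stability of periodic solutions of conservation laws with viscosity: analysis of the Evans function}, Arch. Ration. Mech. Anal. 166 (2003), 99--166.

\bibitem[PSZ]{PSZ} A. Pogan, A. Scheel, and K. Zumbrun, {\it Quasi-gradient systems, modulational dichotomies, and stability of spatially periodic patterns}, Differential Integral Equations 26 (2013), 389--438; arXiv:1205.7082.

\bibitem[RW]{RW} L.~M. Rodrigues and A. Wheeler, {\it Nonlinear stability of two-dimensional periodic waves in parabolic systems with conservation laws}, arXiv:2508.04023.

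\bibitem[Si]{Si} M. Siegert, {\it Coarsening dynamics of crystalline thin films}, Phys. Rev. Lett. 81 (1998), 5481--5484.

\end{thebibliography}

\end{document}
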